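\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Coherence Resonance in Chaotic Systems without a Characteristic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coherence resonance takes place in two broad classes of noisy bistable chaotic maps, and that it does not require a characteristic period of the motion on the attractors. For piecewise expanding maps, and for smooth maps such as the logistic and cubic ones at Misiurewicz parameters, the residence time contains a dead time of at least $\ln(1/D)/\ln\Lambda-O(1)$ revolutions. Here $D$ is the noise amplitude and $\Lambda$ the multiplier of the fixed point between the basins. The normalized standard deviation $R$ of the residence time therefore tends to its Poisson value from below as $D\to0$, however irregular the revolutions are. It has a minimum at finite noise whenever the revolutions are at least as irregular as a Poisson process at strong noise. The coefficient of the logarithm is exact for expanding maps at the merging crisis. Finally, we show that mirror symmetry imposes $R\ge1/\sqrt2$, and that simple chaotic maps come arbitrarily close to this bound.
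\end{abstract}
\maketitle

Noise is expected to spoil the timing of a dynamical system, but it is by now well known that it can also improve it. In {\sl stochastic resonance}~\cite{SR} a suitable amount of noise locks the jumps of a bistable system to a weak periodic signal. In {\sl coherence resonance}~\cite{GDNH93,PK97} there is no signal, and the noise-induced events are themselves most regular at an intermediate noise amplitude $D$. Regularity is measured by $R=\sigma[T]/\langle T\rangle$, where $T$ is the time between events. Rare activated events form a Poisson process, for which $R=1$, and the signature of the resonance is a minimum of $R(D)$. In an excitable system the minimum is due to the fixed duration of the pulses, during which no new event can occur~\cite{PK97}.

Palenzuela {\it et al.}~\cite{PTMCG} found this signature, in simulations and in an experiment, for the jumps between two chaotic attractors of a Chua circuit. They explained it with a model of two limit cycles, in which a jump succeeds with probability $p$ once per turn, so that $R=\sqrt{1-p}$. They also noticed a delay after each jump, which that model leaves out. They expressed the belief that the effect is general, and argued that a well defined time of rotation around each attractor is necessary for it. Coherence resonance has since been studied in further chaotic circuits~\cite{CGMT,ZLLR} and in coupled chaotic oscillators~\cite{LL01}, by means of experiments, simulations and approximate arguments.

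The theory of switching between chaotic states has concentrated on the leading order. The scaling of the mean time near a crisis is known~\cite{SOG91}, as are escape rates for randomly perturbed expanding maps~\cite{BV13}. Convergence to a Markov jump process has been proved for deterministic~\cite{DW12} and random~\cite{MV26} perturbations of such maps, and residence times with an exponential envelope have recently been measured in a chaotic micromechanical oscillator~\cite{Dumont}. At that order, however, $R=1$. Whether weak noise gives $R<1$ or $R>1$ depends on a correction which is exponentially small when a gap separates the attractors.

In this paper we will determine the sign of this correction, and bound its size, for every map in two large classes. This will prove the generality expected in Ref.~\cite{PTMCG} within those classes, and will show that a rotation period is not necessary. The delay responsible for the resonance is created by the noise itself: a trajectory which barely crosses the basin boundary needs a time of order $\ln(1/D)$ to leave it. Such logarithmic times are familiar from noisy saddles and double wells~\cite{SH90,CGLM}. What has to be shown is that the correlations of the chaotic motion cannot compensate for them. Later we will find the optimal limit on the depth of the resonance in systems with a mirror symmetry.

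Let us consider a return map with additive noise, a standard model for switching in strongly dissipative oscillators~\cite{ANS93}:
\begin{equation}
x_{n+1}=f(x_n)+D\xi_{n+1}\pmod 2 .\label{model}
\end{equation}
The $\xi_n$ are independent standard Gaussian variables, and $x$ lies on the circle $[-1,1]$ with its ends identified. The map $f$ is continuous and odd, sends $[0,1]$ into itself, and satisfies $f(0)=f(1)=0$ and $\Lambda=f'(0)>1$. Without noise a trajectory therefore never passes from one half of the circle to the other. We assume that each half contains a single mixing attractor, in the following sense. There is a closed interval $J\subset(0,1)$ with a fixed neighborhood which, for every interval $I\subset[0,1]$, is contained in $f^n(I)$ for all large $n$. Finally, $f$ belongs to one of two classes.

(a) {\sl Expanding maps.} There are finitely many corners, none of them periodic. Between the corners $f'$ is Lipschitz and $|f'|\ge\mu>1$.

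(b) {\sl Smooth Misiurewicz maps.} The derivative $f'$ is Lipschitz. There are finitely many critical points, near which $f''$ is continuous and nonzero. Their forward images form a finite set $Q$ which contains no critical point and does not meet $J$. If $d(x)$ is the distance to $Q$, there are a continuous $\varphi>0$ and a $\theta<1$ such that $w=\varphi\,d^{1/2}$ satisfies
\begin{equation}
w(f(x))\le\theta\,|f'(x)|\,w(x).\label{metric}
\end{equation}

Class (a) contains the odd extension of the tent map $\Lambda\min(x,1-x)$ for $\sqrt2<\Lambda\le2$, apart from countably many slopes. For $\Lambda<2$ its two attractors are separated by a gap. Class (b) contains the logistic map $\Lambda x(1-|x|)$ and the cubic map $\Lambda x(1-x^2)$ whenever the critical point is strictly preperiodic and the attractor in $[0,1]$ is a single band~\cite{orbifold}.

We define a two-state signal $u=\pm1$ according to which of the intervals $\pm J$ was visited last. Let $N$ be the number of steps between consecutive changes of $u$ in the stationary state. Each step represents one revolution. The durations of the revolutions are independent of each other and of $x$, with mean $1$ and a variance $v(D)$ which is continuous for $D\ge0$. The residence time $T$ is the sum of $N$ such durations, so that
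\begin{equation}
R^2=1-\frac{2\Delta-v}{\langle N\rangle},\qquad
\Delta=\langle N\rangle-\frac{\langle N^2\rangle}{2\langle N\rangle}.\label{R}
\end{equation}
We call $\Delta$ the {\sl dead time}, since adding $N_0$ steps to a long geometric waiting time gives $\Delta\simeq N_0+1/2$. The model of Ref.~\cite{PTMCG} has $\Delta=1/2$ and $v=0$. Its mechanism lowers $R$ only when $v<1$, that is, when the rotation provides a clock.

Our main result is the following, where $\ell=\ln(1/D)/\ln\Lambda$. {\sl For every map of class (a) or (b) there is a constant $C$ such that, as $D\to0$,}
\begin{equation}
\Delta\ge\ell-C,\qquad \Delta/\langle N\rangle\to0 .\label{main}
\end{equation}
{\sl Hence $R\to1$, and $R<1$ for all small $D$, whatever the value of $v(0)$. If $\liminf_{D\to\infty}v(D)\ge1$, then $R(D)$ attains its absolute minimum at a finite, nonzero noise amplitude. If a map of class (a) is at the merging crisis, meaning that some point of $J$ is eventually mapped to $0$, then}
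\begin{equation}
\Delta=\ell+O(1),\qquad 1-R\asymp D\ln(1/D),\label{crisis}
\end{equation}
{\sl where $\asymp$ denotes equality up to factors bounded above and below.}

The condition on $v$ holds for a periodic rotation with the jitter $v\propto D^2$ used in Refs.~\cite{PK97,PTMCG}. It also holds for any constant $v\ge1$. Take, for instance, exponentially distributed revolution times and the tent map with $\Lambda=2$. Its iterates are uncorrelated, because for $n\ge1$ the point $x_n$ is unchanged by $x_0\to1-x_0$. The noise-free signal on either attractor then has a correlation function proportional to $e^{-|t|}$, with no preferred period at all, and the system still displays coherence resonance.

The proof has four steps. Throughout, $D$ is small, and $c$ and $C$ denote positive constants which depend only on $f$ and $J$. The constant $\theta<1$ may increase from one formula to the next.

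The first step is to show that densities remain regular, uniformly in $D$. Let $\mathcal P$ advance a density by one step of Eq.~(\ref{model}). Let $\mathcal K\rho=1_{H^c}\mathcal P\rho$ do the same with absorption in a set $H$, which will be either $-J$ or $J\cup(-J)$. For $\rho\ge0$ we write
\[
\|\rho\|=\int\rho\,dx,\quad V(\rho)=\int w_D\,|d\rho|,\quad W=V+\|\cdot\|,
\]
with a bounded weight $w_D$ to be chosen. We claim the inequalities of Lasota--Yorke type~\cite{LY}
\begin{equation}
\begin{split}
V(\mathcal K^n\rho)&\le C\theta^nV(\rho)+C\|\rho\|,\\
V(\mathcal P\rho)&\le CW(\rho).
\end{split}\label{LY}
\end{equation}

In class (a) we take $w_D=1$, so that $V$ is the total variation. Let $k$ be the number of corners, and fix $M$ with $(1+2^{k+1})\mu^{-M}\le1/4$. Cut the circle into arcs of length $\delta$, and suppose that $M$ consecutive kicks $D\xi_n$ are all smaller than $\delta$ in modulus. For small $\delta$ the images of an arc meet a given corner at most once, because no corner is periodic. Absorption can only trim a short interval from one end. The surviving part of the arc thus consists of at most $2^k$ intervals $I$. On each of them the $M$-step map $F$ is monotone, $|F'|\ge\mu^M$, and $1/|F'|$ is Lipschitz. Each interval contributes at most
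\[
\mu^{-M}\bigl({\rm var}_I\,\rho+2\sup\nolimits_I\rho\bigr)+C\int_I\rho\,dx
\]
to the variation of the image. Since $\sup_I\rho$ is at most the variation plus the average of $\rho$ over the arc, the total is at most $V(\rho)/4+C\|\rho\|$. For arbitrary kicks the number of intervals is still bounded and the total is at most $CW(\rho)$, also for fewer steps or without absorption. Kicks larger than $\delta$ have vanishing probability as $D\to0$. Averaging over the kicks gives $V(\mathcal K^M\rho)\le V(\rho)/2+C\|\rho\|$, and iteration gives Eq.~(\ref{LY}).

In class (b) we adapt the weight to the noise. Since $d(f(x))\le Cd(x)$, Eq.~(\ref{metric}) remains true, with a larger $\theta<1$, for $w=\varphi d^a$ with $\varphi$ smooth and $a$ slightly above $1/2$. Letting $x$ tend to $Q$ in this inequality shows that $\psi=\varphi^{1/(1-a)}$ satisfies $\psi\circ f\le\theta|f'|\psi$ near $Q$. We take
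\[
w_D=w+KD^a\psi .
\]
The function $w$ is H\"older continuous with exponent $a$. A kick therefore increases the mean of $w_D$, and hence $V$, by a factor at most $1+C/K+CD$. We fix $K$ so large that the product of this factor and $\theta$ is less than $1$. On the way from a point $x$ to the middle of its gap in $Q$ we have $w_D\ge c\,d(x)^a$, which gives
\begin{equation}
\rho(x)\le C\,d(x)^{-a}\,W(\rho).\label{sup}
\end{equation}
The same bound holds in class (a) with $d$ replaced by $1$.

Let $r$ be the distance to the nearest critical point. For small $r$ we have $\rho\le CW(\rho)$, $|f'|\ge cr$ and $w_D\circ f\le C(r^{2a}+D^a)$. The mass in $r\le\sqrt D$ is at most $C\sqrt D\,W(\rho)$ and is sent within $CD$ of $Q$. After the kick each unit of this mass contributes at most $CD^{a-1}$ to $V$, for a total of $CD^{a-1/2}W(\rho)$. On $r>\sqrt D$ we have $w_D\circ f\le(\theta+o(1))|f'|w_D$. This holds near $Q$ by the choice of $\psi$, and elsewhere because $D^a/|f'|\le CD^{a-1/2}$. The image under $f$ of this second part of $\rho$ has $V$ at most
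\[
\int_{r>\sqrt D}\frac{w_D\circ f}{|f'|}\Bigl(|d\rho|+\frac{|f''|}{|f'|}\rho\,dx\Bigr)+CD^{a-1/2}W(\rho),
\]
where the last term comes from the cuts at $r=\sqrt D$. Splitting the integral of the term with $f''$ at $r=\delta$ bounds it by
\[
C(\delta^{2a-1}+D^{a-1/2})W(\rho)+C_\delta\|\rho\| .
\]
Choosing first $\delta$ and then $D$ small, we obtain $V(\mathcal P\rho)\le\theta V(\rho)+C\|\rho\|$ with $\theta<1$. Finally, absorption in $J$, or likewise in $-J$, replaces the weighted variation of a density $g$ in that interval by the values of $w_Dg$ at its ends. Their sum is at most ${\rm var}_J(w_Dg)+2\inf_J(w_Dg)$. As $w_D$ is Lipschitz on $J$, this raises $V$ by at most $C\|g\|$, and Eq.~(\ref{LY}) follows.

The second step is to show that trajectories are absorbed, or forget their past, in a time which stays bounded as $D\to0$. We use the splitting and coupling ideas of Ref.~\cite{split}. Let $m$ be the uniform density on $J$. Starting from $\rho_0=\rho$, we will construct
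\[
\rho_{n+1}=\mathcal K\rho_n-\alpha_{n+1}m\ge0,\qquad\alpha_n\ge0,
\]
with all $\alpha_n=0$ if $H$ contains $J$, in such a way that
\begin{equation}
W(\rho_n)\le C\kappa^nW(\rho)\label{decay}
\end{equation}
for some $\kappa<1$ independent of $D$.

Suppose that $\|\rho\|\le b$ and $V(\rho)\le Ab$. We evolve for $M$ steps and then subtract at most $bm$. By Eq.~(\ref{LY}), if $A$ is fixed large enough, the result has $V\le Ab/2$ for all large $M$. It remains to bring the mass below $(1-c)b$, for which we may assume $\|\rho\|\ge b/2$.

By Eq.~(\ref{sup}), half of the mass lies outside a fixed neighborhood of $Q$, in a region where the ordinary variation is at most $Cb$. (In class (a) this region is the whole circle.) Divide the region into a fixed family of short intervals, each within one half of the circle. If they are short enough, $\sum_I|I|\inf_I\rho\ge\|\rho\|/4$, so that $\rho\ge\|\rho\|/8$ on one of them. Choose $M$ so that, for every $I$ in the family, $f^M(I)$ contains the given neighborhood of $J$ or of $-J$. With probability at least $1/2$ the $M$ kicks are so small that the perturbed map $F$ still covers that interval, and no trajectory from $I$ meets the opposite one. Since $F$ has a bounded Lipschitz constant, these trajectories produce a density at least $cb$ on the covered interval. If it belongs to $H$, a mass $cb$ has been absorbed. Otherwise we can subtract $cb\,m$. In both cases $b$ can be replaced by $(1-c)b$, and repeating the argument proves Eq.~(\ref{decay}).

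The third step concerns the passage between the attractors. We regard each kick as a Brownian path of total variance $D^2$ added to $f(x_n)$, and say that there is a {\sl contact} when this path touches $0$ or $1$. No trajectory goes from $J$ to $-J$ without a contact. Let $S'$ be the number of steps still needed to reach $J\cup(-J)$ after the step containing a contact, and let $\nu'$ be the density of the arrival point. We claim that, uniformly in the place and instant of the contact,
\begin{equation}
\langle S'\rangle=\ell+O(1),\qquad{\rm var}\,\nu'\le C .\label{passage}
\end{equation}

The step containing the contact ends at a Gaussian point $y$, centered at $0$ or $1$, with variance at most $D^2$. The part of its density in $J\cup(-J)$ has mass $O(D^2)$ and bounded variation. For the other values of $y$, the next point is $x_1=f(y)+D\xi_1$, and $|f(y)|/D$ has bounded mean. We write $\xi_1=\chi U$, where $U$ is uniform on $[-1,1]$ and $\chi$ is the independent modulus of a three-dimensional standard Gaussian vector. Given $y$, $\chi$ and $\xi_2,\xi_3,\dots$, the point $x_1$ is uniform on an interval $I_1$ of length $2\chi D$. Let $I_k$ be its successive images, and put
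\[
Z_k=\frac{|f(y)|}{D}+\chi+\sum_{j=2}^k\Lambda^{1-j}|\xi_j| .
\]
Fix a small $\eta>0$, and let $n$ be the first $k$ for which $D\Lambda^{k-1}Z_k>\eta$.

For $k<n$ the interval $I_k$ lies within $2D\Lambda^{k-1}Z_k\le2\eta$ of the origin, and so avoids $\pm J$. This follows by induction. Indeed, $f'(x)=\Lambda(1+O(|x|))$, and the bounds for the earlier steps grow at least geometrically, so they add up to at most $C\eta$. The accumulated nonlinear factor is thus at most $e^{C\eta}\le2$. For the same reason the map from $I_1$ to $I_n$ is monotone, its derivative is within a factor $2$ of $\Lambda^{n-1}$, and the logarithm of this derivative has bounded variation. The conditional density of $x_n$ therefore has variation at most
\[
\frac{C}{\chi D\Lambda^{n-1}}\le\frac{CZ_\infty}{\eta\chi},
\]
whose mean is bounded. Moreover, $\chi\le Z_k\le Z_\infty$ gives $|n-\ell|\le C(1+|\ln\chi|+Z_\infty)$, which also has bounded mean. Now $n$ is a stopping time, so the later kicks are independent of the past. We may thus apply Eq.~(\ref{decay}), with $H=J\cup(-J)$, to the part of the density of $x_n$ outside $H$. The remaining time has bounded mean. The arrival density consists of the parts already in $H$ and of $\sum_j1_H\mathcal P\rho_j$, whose variation is bounded by Eqs.~(\ref{LY})--(\ref{decay}). This proves Eq.~(\ref{passage}).

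Let us call {\sl excursion} the motion between two successive visits to $J\cup(-J)$. Reflecting the whole future at the first contact of an excursion preserves probabilities. Hence an excursion with a contact ends in $J$ or in $-J$ with probability $1/2$, independently of its duration. Every residence begins at the end of such an excursion. The density $\nu$ of the first point of a residence in $J$ is then a mixture of the densities $2\nu'1_J$, and ${\rm var}\,\nu\le C$.

The fourth step is a renewal calculation. We take $H=-J$ and an initial density $\rho$ equal to $m$ or to $\nu$. A surviving trajectory which is at $x$ at time $n$ is declared {\sl renewed} with probability $\alpha_nm(x)/\mathcal K\rho_{n-1}(x)$. Let $L$ be the time of the first renewal or arrival in $-J$. Let $E$ be the event that the arrival comes first, and $p_\rho$ its probability. We have ${\rm Prob}(L>n)=\|\rho_n\|$, so that $\langle L^2\rangle\le C$ by Eq.~(\ref{decay}). At a renewal the position has density $m$, whatever the value of $L$. If $\tau$ and $\tau_2$ are the first two moments of $N$ for the initial density $m$, it follows that
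\begin{equation}
\begin{split}
\langle N\rangle_\rho&=\langle L\rangle_\rho+(1-p_\rho)\tau,\\
\langle N^2\rangle_\rho&=\langle L^2\rangle_\rho+2\tau\langle L1_{E^c}\rangle_\rho+(1-p_\rho)\tau_2 .
\end{split}\label{renewal}
\end{equation}
Setting $\rho=m$, $p=p_m$ and $s=\langle L1_E\rangle_m/p$, we find the exact relations
\begin{equation}
\tau=\frac{\langle L\rangle_m}{p},\qquad
\tau-\frac{\tau_2}{2\tau}=s-\frac{\langle L^2\rangle_m}{2\langle L\rangle_m}.\label{exact}
\end{equation}
They allow us to find the dead time without knowing the small probability $p$.

Let $q(x)$ be the probability that an excursion from $x\in J$ ends in $-J$, and $\bar S(x)$ its mean duration given that it does. Renewals occur only in $J$, so we can split $E$ according to the last visit to $J$:
\begin{equation}
\begin{split}
p_\rho&=\sum_{n\ge0}\int_J\rho_n\,q\,dx,\\
\langle L1_E\rangle_\rho&=\sum_{n\ge0}\int_J\rho_n\,q\,(n+\bar S)\,dx .
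\end{split}\label{last}
\end{equation}
On $J$ we have $\rho_n\le C\kappa^n$, by Eqs.~(\ref{sup}) and (\ref{decay}), while the term $n=0$ shows that $p\ge c\int_Jq\,dx$. Therefore $p_\nu\le Cp$, that is, $p_\nu\tau\le C$. Since $\tau_2\le C\tau^2$ by Eq.~(\ref{exact}), Eq.~(\ref{renewal}) gives $\langle N\rangle_\nu=\tau+O(1)$ and $\langle N^2\rangle_\nu=\tau_2+O(\tau)$.

Furthermore, $p\to0$. Indeed, ${\rm Prob}(L>n)\le C\kappa^n$, and the probability of reaching $-J$ in any fixed number of steps vanishes with $D$. Thus $\tau\to\infty$, and Eq.~(\ref{exact}) yields
\begin{equation}
\Delta=s+O(1).\label{Deltas}
\end{equation}
By the reflection argument, $\bar S$ is also the mean duration of an excursion given that it has a contact. Equation~(\ref{passage}) gives $\bar S\ge\ell-C$, and then Eq.~(\ref{last}) gives $s\ge\ell-C$. Finally, $s/\tau\le\langle L1_E\rangle_m\le(p\langle L^2\rangle_m)^{1/2}\to0$. This proves Eq.~(\ref{main}).

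For $D>0$ the transition density of Eq.~(\ref{model}) is continuous and bounded below by a positive number. The stationary state is therefore unique, $N$ has geometric tails, and $R$ is continuous in $D$. As $D\to\infty$ the transition density becomes uniform, $N$ becomes geometric, and $\Delta\to1/2$. Under the stated condition on $v$, Eq.~(\ref{R}) then gives $\liminf R\ge1$. Since $R$ approaches $1$ from below as $D\to0$, it has an absolute minimum in between.

Let us now prove Eq.~(\ref{crisis}). We write $\bar S=\bar S_1+\ell+O(1)$, where $\bar S_1$ is the conditional mean number of steps up to the first contact. The probability of a contact in one step from $x$ is at most $2\exp(-h^2/2D^2)$, where $h$ is the distance from $f(x)$ to $\{0,1\}$. Because $|f'|>1$, its integral over $x$ is at most $CD$. In class (a), Eqs.~(\ref{sup}) and (\ref{decay}) bound by $C\kappa^j$ the density of the excursions from $m$ which are still running after $j$ steps. Summing over $j$ gives
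\[
\int_Jq\,dx\le\int_Jq\,\bar S_1\,dx\le CD .
\]
On the other hand, let $x_*\in J$ and $f^k(x_*)=0$. A trajectory starting within $D$ of $x_*$ has a contact in its first $k$ steps with probability at least $c$. For the initial density $m$, such a contact thus has probability at least $cD$. Splitting this event according to the last visit to $J$ before the contact, and using $\mathcal P^jm\le C$ for $j<k$, we obtain $\int_Jq\,dx\ge cD$. Hence $p\asymp D$, and Eq.~(\ref{last}) gives $s=\ell+O(1)$. Equation~(\ref{crisis}) follows from Eqs.~(\ref{R}) and (\ref{Deltas}).

The logistic and cubic maps reach their crises at $\Lambda=4$ and $\Lambda=3\sqrt3/2$. If we place the critical point in $J$, then $q\ge c$ on an interval of length $\sqrt D$, and Eq.~(\ref{main}) gives the larger effect $1-R\ge c\sqrt D\ln(1/D)$. Note also that at fixed $D$ the value of $R$ depends continuously on $f$ in the uniform norm. Three noise levels which exhibit the minimum for $f$ do so for every nearby odd map. In particular, $R(D)$ has a local minimum for the logistic and cubic maps in a whole interval of parameters below the crisis.

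It is natural to ask how deep the resonance can be. Consider any stationary strong Markov system with a reflection symmetry, in which a path must touch the mirror in order to go from a set $J$ to its image. Besides Eq.~(\ref{model}), this includes diffusions in any dimension which are invariant under the reflection of one coordinate. {\sl In every such system with $\langle T\rangle<\infty$,}
\begin{equation}
R\ge1/\sqrt2 ,\label{floor}
\end{equation}
{\sl and this constant is optimal already within class (a), for any $v(D)$.}

To prove the bound, let us call an excursion with a contact an {\sl attempt}. Reflecting the future at the first contact of one attempt changes whether that attempt switches $u$. It changes neither the outcome of the others nor the times at which they end. The outcomes are therefore independent fair coins, independent of those times. A residence consists of $k$ consecutive intervals between attempts, where $k$ is geometric, with mean $2$ and variance $2$, and is independent of the stationary sequence of intervals. If $t_0$ is the mean interval, then $\langle T\rangle=2t_0$. The variance of $T$ is at least that of its conditional mean $kt_0$, which is $2t_0^2$. This is Eq.~(\ref{floor}).

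The same argument shows that $\langle u(0)u(t)\rangle$ is the probability that no attempt ends in $(0,t]$. In these systems the resonance can thus appear in $R$, but never as an anticorrelation. The Chua circuit is symmetric under inversion through a point, not under a reflection. It is not subject to these restrictions, and it does show anticorrelation~\cite{CGMT}.

To see that Eq.~(\ref{floor}) is optimal we consider a simple map. Let $\epsilon=2^{-j}$ be small. We take $f(x)=2x$ on $[0,1/4]$, let $f$ fall linearly to $0$ at $1/4+\epsilon$, and set $f(x)=2\,{\rm dist}(x,\epsilon\mathbb Z)$ on $[1/4+\epsilon,1]$. Every corner is eventually mapped to $0$. Every interval expands until it contains a corner, and its later images cover $[0,1/2]$. The map is thus of class (a), with $J=[1/4+\epsilon,1/2-\epsilon]$. As $\epsilon\to0$ at fixed $D$, the transition densities converge in $L^1$ and remain bounded above and below. Hence $R$ tends to its value for $J=[1/4,1/2]$ and the map $f_0$ which equals $2x$ for $|x|<1/4$ and vanishes elsewhere. For $f_0$ every excursion is an attempt, and the numbers of steps $S$ of the excursions are independent. Therefore
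\begin{equation}
R^2=\frac12+\frac{\sigma^2[S]}{2\langle S\rangle^2}+\frac{v}{2\langle S\rangle}.\label{simple}
\end{equation}

Let $n_*$ be the first step of an excursion at which $|x_n|\ge1/4$. Until then, except with vanishing probability as $D\to0$, we have $x_n=2^nD\sum_{i\le n}2^{-i}\xi_i$. The sum converges to a Gaussian variable, so $n_*/\ell\to1$ in probability. Each step at least halves the maximum density of the remaining trajectories. Thus ${\rm Prob}(n_*>n)\le C2^{-n}/D$, and the convergence holds in mean square.

The trajectory can miss $\pm J$ at time $n_*$ only if $n_*>2\ell$, if one of the first $2\ell$ kicks exceeds $\sqrt D$, or if one of the first $2\ell$ points lies within $\sqrt D$ of $\pm1/4$. These events have vanishing probability, the last one because a centered Gaussian density is bounded near $\pm1/4$ whatever its variance. After a miss the motion starts afresh from $0$, so that $\langle(S-n_*)^2\rangle=o(\langle S^2\rangle)$. It follows that $S/\ell\to1$ in mean square, and Eq.~(\ref{simple}) gives $R\to1/\sqrt2$.

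In conclusion, we have proved that noise-induced switching between chaotic attractors is more regular than a Poisson process at all sufficiently weak noise levels, for two broad classes of maps. The resulting coherence resonance needs no rotation period. It comes from a dead time which diverges as $\ln(1/D)$, while the memory of the chaotic motion stays bounded. We have also found the optimal limit, $R\ge1/\sqrt2$, that a mirror symmetry imposes on its depth. The weak-noise theorem concerns one-dimensional return maps with independent revolution times. It is not a proof for the Chua equations at the parameters of Ref.~\cite{PTMCG}, and for attractors separated by a gap it gives only a lower bound on the dead time. The dead time can be read from the first two moments of the residence times, so that its logarithmic growth is open to an experimental test near a merging crisis.

\end{document}
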